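\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\title{\bf Non-minimally coupled dark fluids in Einstein spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A perfect fluid coupled to the Ricci scalar can fill a vacuum spacetime of general relativity without changing its metric. Das and Bhattacharya found a static example in the Schwarzschild spacetime, with a pressure that diverges at the horizon. We find all such solutions for an isentropic fluid with $\rho+p\neq0$, on every four-dimensional Einstein spacetime, assuming nothing about symmetry, the flow or the coupling function. There are exactly three local families. In the Schwarzschild spacetime the static solution is the only one, and it extends across neither the horizon nor the photon sphere. Allowing an entropy gradient, we classify the solutions on all backgrounds of Petrov type D. The Kerr spacetime has none. Finally we prove that an entropy gradient cures both defects of the Schwarzschild example: there are infalling fluids of positive energy density and positive effective Planck mass which are smooth on the whole exterior and across the future horizon.
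\end{abstract}

\section{Introduction}

In general relativity (GR) a fluid with non-zero energy density curves spacetime, so a fluid placed in a vacuum geometry can only be an approximation. This changes if the fluid variables couple directly to curvature. Bettoni and Liberati \cite{BL} added such a non-minimal coupling (NMC) to the perfect fluid action \cite{Brown}, motivated by the long mean free path of dark matter. In their conformal coupling a function of the number density $n$ and the entropy per particle $s$ multiplies the Ricci scalar. Its second derivatives enter the Einstein equation and may cancel the stress-energy of the fluid. Matter hidden from the metric in this way is called a stealth \cite{AMZ}. Scalar stealths are known on the Schwarzschild spacetime \cite{BC,ADH}, and vector stealths on the Kerr spacetime \cite{XML}.

Das and Bhattacharya \cite{DB} showed that the cancellation does occur for a conformally coupled fluid in the Schwarzschild spacetime. They took the fluid to be isentropic, static and spherically symmetric. Their fluid has positive energy density and negative pressure. Its pressure diverges at $r=2M$ and its number density vanishes at $r=3M$. Three questions follow. Which other backgrounds and flows are possible? Can the black hole rotate? Can the fluid be made regular?

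The closest earlier work on the first two questions comes from a different subject. As we show below, a stealth fluid on a metric $g$ gives an ordinary perfect fluid solution of GR conformal to $g$. Van den Bergh \cite{VdB} studied such solutions through the integrability condition that we also use. He took the cosmological constant $\Lambda$ to vanish and imposed one further hypothesis at a time: no shear, no vorticity, two inherited symmetries, a gradient of the conformal factor along the flow, or a barotropic fluid with that gradient orthogonal to the flow. For $\Lambda=0$ the geometries of our subsections \ref{par} and \ref{orth} are therefore his. He later included $\Lambda$ in a conference contribution \cite{VdB10}.\footnote{We could not consult the full text of Ref.~\cite{VdB10}. As we recall it, it excludes Petrov types N and III and gives some results for type D. Parts of section \ref{typeD} may overlap with it or with Ref.~\cite{VdB}, and we claim no priority for those parts.} Particular non-static solutions have also been generated by conformal mappings \cite{HGM}.

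In this paper we answer the first question completely for the isentropic theory of Ref.~\cite{DB}, for every $\Lambda$ and with no hypothesis on the flow. We answer the second in the negative, for every equation of state and every coupling function. We answer the third by a global existence proof, together with a proof that no isentropic fluid can do the same. To our knowledge the complete isentropic classification and the regular solutions are new.

The next section derives the equations. Section \ref{isen} treats the isentropic fluid, and section \ref{typeD} treats an arbitrary fluid on a type D background. The regular solutions are constructed in section \ref{reg}. Section \ref{pert} comments on perturbations, and the last section gives a summary.

\section{Formulation of the problem}
\label{form}

We use the signature $(-,+,+,+)$, set $M_{\rm P}=1$, and take $[\nabla_\mu,\nabla_\nu]V_\alpha=R_{\mu\nu\alpha\beta}V^\beta$. All fields are smooth and $n>0$. The action is
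\begin{equation}
S=\frac12\int d^4x\sqrt{-g}\,\Phi R+S_{\rm fluid}\,,\qquad \Phi=1+\alpha_cF_c(n,s)\,,
\end{equation}
where $S_{\rm fluid}$ has the Lagrangian $F(n,s)$ and enforces $\nabla_\mu(nu^\mu)=0$ and $u^\mu\nabla_\mu s=0$. The modified Einstein equation is \cite{BL}
\begin{equation}
\Phi G_{\mu\nu}=g_{\mu\nu}F-(g_{\mu\nu}+u_\mu u_\nu)\,n\Big(\frac{\partial F}{\partial n}+\frac R2\frac{\partial\Phi}{\partial n}\Big)-g_{\mu\nu}\Box\Phi+\nabla_\mu\nabla_\nu\Phi\,.
\label{mee}
\end{equation}
We seek solutions with $R_{\mu\nu}=\Lambda g_{\mu\nu}$. Define
\begin{equation}
\rho=-F-2\Lambda\Phi\,,\qquad w=n\frac{\partial\rho}{\partial n}\,,\qquad p=w-\rho\,.
\end{equation}
For $\Lambda=0$, $\rho$ and $p$ are the $\rho_{\rm tot}$ and $p_{\rm tot}$ of Ref.~\cite{DB}. Eliminating $\Box\Phi$ with the trace turns Eq.~(\ref{mee}) into
\begin{equation}
\nabla_\mu\nabla_\nu\Phi=Ag_{\mu\nu}-w\,u_\mu u_\nu\,,\qquad A=-\tfrac13(\rho+\Lambda\Phi)\,.
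\label{master}
\end{equation}
For any nowhere vanishing function $\Omega$,
\begin{equation}
R_{\mu\nu}[\Omega^{-2}g]=R_{\mu\nu}[g]+2\Omega^{-1}\nabla_\mu\nabla_\nu\Omega+(\text{a multiple of }g_{\mu\nu})\,.
\label{conf}
\end{equation}
Thus $\Phi^{-2}g$ is a perfect fluid metric, which is the link with Ref.~\cite{VdB}.

Unless stated otherwise we assume $w=\rho+p\ne0$. Then $V=\nabla\Phi$ is non-zero on an open dense set. The word ``locally'' will mean near each point of an open dense set.

\subsection{The integrability condition}

Take an orthonormal frame $(e_0=u,e_i)$. A dot is the derivative along $u$, $D_i$ is the derivative along $e_i$, and $K_{jk}=\nabla_ju_k$. Write $V=au+\mathbf v$ with $\mathbf v\perp u$, so that $a=-\dot\Phi$. Let $J$ be the matrix of $\mathbf x\mapsto\mathbf v\times\mathbf x$. The Weyl tensor is described by two symmetric traceless matrices,
$$C_{i0j0}=E_{ij}\,,\qquad C_{ijk0}=\epsilon_{ijm}H_{mk}\,,\qquad C_{ijkl}=-\epsilon_{ijm}\epsilon_{kln}E_{mn}\,.$$
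With $S_{\mu\nu}=-\frac13\rho g_{\mu\nu}-wu_\mu u_\nu$, the Ricci identity applied to Eq.~(\ref{master}) gives
\begin{equation}
\nabla_\mu S_{\nu\alpha}-\nabla_\nu S_{\mu\alpha}=C_{\mu\nu\alpha\beta}V^\beta\,.
\label{int}
\end{equation}
Its trace gives the usual fluid equations,
\begin{equation}
\dot\rho+w\nabla_\mu u^\mu=0\,,\qquad w\dot u_j+D_jp=0\,.
\label{euler}
\end{equation}
Its $ijk$ and $0jk$ components are
\begin{align}
\tfrac13(\delta_{ik}D_j\rho-\delta_{jk}D_i\rho)&=C_{ijk\beta}V^\beta=\epsilon_{ijm}(aH+EJ)_{mk}\,,\label{ijk}\\
wK_{jk}+\tfrac13\dot\rho\,\delta_{jk}&=-C_{0jk\beta}V^\beta=aE_{jk}+(JH)_{kj}\,.\label{K}
\end{align}
Dualize Eq.~(\ref{ijk}) on $ij$ and separate the symmetric and antisymmetric parts. The result is
\begin{equation}
2aH=JE-EJ\,,\qquad D\rho=\tfrac32E\mathbf v\,.
\label{alg}
\end{equation}

\subsection{A frame adapted to the fluid}

Where $\mathbf v\ne0$, put $\mathbf v=be$ with $e=e_3$, and $m=(e_1+ie_2)/\sqrt2$. Then $Jm=-ibm$. Let $\mathcal E=E_{ee}$ and $\mathcal H=H_{ee}$. The first of Eqs.~(\ref{alg}) says that, for some complex $P$ and $Q$,
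\begin{equation}
E_{mm}=aP,\quad H_{mm}=ibP,\quad E_{em}=2aQ,\quad H_{em}=ibQ,\quad a\mathcal H=0\,.
\label{PQ}
\end{equation}
Introduce the connection one-forms
$$\xi=e\cdot\nabla u\,,\qquad\zeta=m\cdot\nabla u\,,\qquad\eta=m\cdot\nabla e\,,\qquad i\varpi=\bar m\cdot\nabla m\,,$$
and put $\sigma=\zeta(m)$, $\kappa=\zeta(e)$, $\vartheta=\zeta(\bar m)$. On a quantity of spin weight $k$, $d$ stands for $d-ik\varpi$. Its components along $u,e,m,\bar m$ are denoted by a dot, a prime, $\eth$ and $\bar\eth$. A superscript $\flat$ lowers an index. Equation~(\ref{master}) becomes
\begin{equation}
da+b\xi=-(A+w)u^\flat,\qquad db+a\xi=Ae^\flat,\qquad a\zeta+b\eta=Am^\flat,
\label{dV}
\end{equation}
and Eqs.~(\ref{K}) and (\ref{alg}) give, with $X=V\cdot V=b^2-a^2$,
\begin{equation}
\begin{gathered}
w\sigma=-XP,\qquad w\kappa=(2a^2-b^2)Q,\qquad w\,\xi(m)=2a^2Q,\\
w\vartheta=-\tfrac13\dot\rho-\tfrac12(a\mathcal E+ib\mathcal H),\qquad w\,\xi(e)=-\tfrac13\dot\rho+a\mathcal E,\\
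\eth\rho=3abQ,\qquad\rho'=\tfrac32b\mathcal E\,.
\end{gathered}
\label{kin}
\end{equation}
When $\zeta(u)=0$, the Ricci identity $(d\zeta+\eta\wedge\xi)(u,m)=-E_{mm}$ reads
\begin{equation}
\dot\sigma+\xi(m)\kappa+\Big(\vartheta+\bar\vartheta+\frac ab\,\xi(u)\Big)\sigma=-aP\,.
\label{ric}
\end{equation}

We also need the Bianchi identities of an Einstein space. For $\mathcal C=E+iH$ they are $\mathcal D_i\mathcal C_{ij}=0$ and $\mathcal D_0\mathcal C_{ij}=-i\epsilon_{ikl}\mathcal D_k\mathcal C_{lj}$, where $\mathcal De_i=(\nabla e_i)^\perp-ie_i\times\nabla u$. The $mm$, $em$ and $ee$ components of $E\pm iH$ are
$$\psi_2^\pm=(a\mp b)P\,,\qquad\psi_1^\pm=(2a\mp b)Q\,,\qquad\psi_0^\pm=\mathcal E\pm i\mathcal H\,,$$
and the corresponding components of the covariant derivative are the one-forms
\begin{align*}
B_2^\pm&=d\psi_2^\pm+2(\eta\pm\zeta)\psi_1^\pm\mp2\xi\psi_2^\pm\,,\\
B_1^\pm&=d\psi_1^\pm-(\bar\eta\mp\bar\zeta)\psi_2^\pm+\tfrac32(\eta\pm\zeta)\psi_0^\pm\mp\xi\psi_1^\pm\,,\\
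B_0^\pm&=d\psi_0^\pm-2(\bar\eta\mp\bar\zeta)\psi_1^\pm-2(\eta\pm\zeta)\overline{\psi_1^\mp}\,.
\end{align*}
The identities then take the form
\begin{align}
B_2^\pm(u\mp e)&=\mp B_1^\pm(m)\,,\label{Ba}\\
B_1^\pm(u\mp e)&=\mp B_0^\pm(m)\,,\label{Bb}\\
B_1^\pm(u\pm e)&=\mp2B_2^\pm(\bar m)\,,\label{Bc}\\
B_0^\pm(u\pm e)&=\mp2B_1^\pm(\bar m)\,.\label{Bd}
\end{align}
These are the eight vacuum Bianchi equations of Ref.~\cite{GHP} in our notation. Written in terms of the $\psi_k^\pm$, they hold in any orthonormal frame.

\section{Non-minimally coupled isentropic fluid in an arbitrary Einstein spacetime}
\label{isen}

In this section $F$ and $F_c$ depend on $n$ alone, as in Ref.~\cite{DB}. Where $V\ne0$ we can invert $\Phi(n)$. Then $\rho$, $p$, $w$ and $A$ are functions of $\Phi$, and
\begin{equation}
\rho_\Phi=\frac wn\,\frac{dn}{d\Phi}\ne0\,.
\label{rhophi}
\end{equation}
Locally we have $b\equiv0$, or $a\equiv0$, or $ab\ne0$. We take these cases in turn.

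\subsection{Gradient of the coupling along the flow}
\label{par}

Let $V=au$. Equation~(\ref{alg}) gives $H=0$ and $D\rho=0$. Equation~(\ref{master}) gives $\dot u=0$, $Da=0$ and $aK_{jk}=A\delta_{jk}$. Then $E=0$ by Eq.~(\ref{K}), so the spacetime has constant curvature. The flow is geodesic, irrotational and shear-free, and its expansion depends only on proper time $t$. Hence
\begin{equation}
\begin{gathered}
ds^2=-dt^2+L(t)^2d\Omega_3^2\,,\qquad u=\partial_t\,,\qquad \Phi=\Phi(t)\,,\\
\rho=3\dot\Phi\dot L/L-\Lambda\Phi\,,\qquad w=\dot\Phi\dot L/L-\ddot\Phi\,,\qquad n\propto L^{-3},
\end{gathered}
\label{flrw}
\end{equation}
where $d\Omega_3^2$ has constant curvature. Conversely, every $\Phi(t)$ solves Eq.~(\ref{master}) with these $\rho$ and $w$. Where $\dot L\ne0$ we can express $\Phi$ and $\rho$ through $n$, and Eq.~(\ref{euler}) gives $w=n\,d\rho/dn$.

\subsection{Gradient of the coupling orthogonal to the flow}
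\label{orth}

Let $a=0$. Since $d\Phi=be^\flat$ and $db=Ae^\flat$, we have $e^\flat=dz$, and $\Phi,b,A,\rho,\mathcal E$ are functions of $z$. The only consequence of isentropy that we use to find the metric is that $w$ is a function of $z$ too. Equation~(\ref{euler}) then gives $\zeta(u)=0$. Put
$$\lambda=A/b=b'/b\,,\qquad\mu=(A+w)/b\,,\qquad\beta=\lambda-\mu\ne0\,.$$
Equations~(\ref{dV}) and (\ref{kin}) become, with $\omega$ real,
\begin{gather*}
\xi=-\mu u^\flat,\qquad\eta=\lambda m^\flat,\qquad\zeta=\kappa e^\flat+i\omega m^\flat+\sigma\bar m^\flat,\\
\psi_2^\pm=\mp\beta\sigma,\qquad\psi_1^\pm=\mp\beta\kappa,\qquad\psi_0^\pm=\mathcal E\pm2i\beta\omega\,.
\end{gather*}
Subtracting the two sign choices in Eqs.~(\ref{Ba}), (\ref{Bc}) and (\ref{Bd}) gives
\begin{gather}
\dot\sigma=2\kappa^2+4i\omega\sigma\,,\qquad\dot\kappa=-\sigma\bar\kappa-i\omega\kappa\,,\label{dots}\\
2i\beta\dot\omega+\mathcal E'+3\lambda\mathcal E=\beta\,(4|\kappa|^2+2|\sigma|^2+6\omega^2)\,.\label{norm}
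\end{gather}
Equation~(\ref{ric}) gives $\dot\sigma=0$, and the imaginary part of Eq.~(\ref{norm}) gives $\dot\omega=0$. Thus $\kappa^2=-2i\omega\sigma$ is constant along the flow, and
$$0=-\kappa\dot\kappa=\sigma|\kappa|^2+i\omega\kappa^2=\sigma\,(|\kappa|^2+2\omega^2)\,.$$
It follows that $\kappa=0$ and $\omega\sigma=0$. The fluid may rotate or shear, but it cannot do both. In both cases we write $b=c_1L(z)$ with $c_1$ constant, and define $N(z)$ by $N'/N=\mu$.

Suppose first that $\sigma=0$. Equation~(\ref{Bb}) gives $\eth\omega=0$, so $\omega=\omega(z)$. The planes spanned by $u$ and $e$ are integrable, since $[u,e]=\mu u$. The metric orthogonal to them is invariant along $u$ and scales as $L^2$ along $e$. It therefore equals $L^2d\Omega^2$ for a fixed two-metric $d\Omega^2$. The closed form $d(u^\flat/N)$ is a multiple of the area form of $d\Omega^2$, and hence a constant multiple. Thus
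\begin{equation}
ds^2=dz^2-N^2(dt+2l\mathcal A)^2+L^2d\Omega^2,
\label{nut}
\end{equation}
where $d\mathcal A$ is that area form and $l$ is a constant. The Einstein equation expresses the curvature of $d\Omega^2$ through functions of $z$, so it is a constant, which we scale to $\epsilon=0,\pm1$. The Einstein metrics of this form are known \cite{GP}. If $L$ is constant, they are products of two surfaces of curvature $\Lambda$, the Nariai and anti-Nariai spacetimes. Otherwise they are the Taub--NUT metrics, with $dr=N\,dz$ and
\begin{equation}
L^2=r^2+l^2,\qquad N^2=\frac{\epsilon(r^2-l^2)-2Mr-\Lambda(\frac13r^4+2l^2r^2-l^4)}{r^2+l^2}\,.
\end{equation}

Suppose next that $\sigma\ne0$, so $\omega=0$. Equation~(\ref{Bc}) gives $\bar\eth\sigma=0$, and Eq.~(\ref{norm}) shows that $|\sigma|$ depends only on $z$. Hence $\eth\sigma=0$ as well. Equation~(\ref{Ba}) reduces to
$$(\beta\sigma)'=-\big[(\lambda+2\mu)\beta+\tfrac32\mathcal E\big]\sigma\,.$$
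The phase of $\sigma$ is therefore covariantly constant, and rotating $m$ to make $\sigma>0$ gives $\varpi=0$. The structure equations are now
$$du^\flat=\mu\,dz\wedge u^\flat,\qquad de_{1,2}^\flat=(\lambda\,dz\mp\sigma u^\flat)\wedge e_{1,2}^\flat\,.$$
Their integrability requires $\sigma N$ to be constant, and we normalize $N=1/\sigma$. Integration gives
\begin{equation}
ds^2=dz^2-N^2dt^2+L^2\big(e^{2t}dx^2+e^{-2t}dy^2\big)\,.
\label{sol}
\end{equation}
The Einstein equations for this metric are
\begin{equation}
\begin{gathered}
\lambda'+\lambda(2\lambda+\mu)=-\Lambda\,,\qquad\mu'+\mu(2\lambda+\mu)=2N^{-2}-\Lambda\,,\\
\lambda^2+2\lambda\mu=N^{-2}-\Lambda\,.
\end{gathered}
\label{solode}
\end{equation}
The first two preserve the third, so solutions exist for every $\Lambda$. For $\Lambda=0$ one has $dz=N\,dr$, $L^2\propto r$ and $N^2\propto r^{-1/2}e^{r^2}$. The eigenvalues of $\mathcal C$ are $\mathcal E$ and $-\frac12\mathcal E\pm i\beta\sigma$, so these metrics have Petrov type I.

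In both Eq.~(\ref{nut}) and Eq.~(\ref{sol}) the fluid has $u=N^{-1}\partial_t$ and
\begin{equation}
\Phi'=c_1L,\quad\rho=-3c_1L'-\Lambda\Phi,\quad w=c_1L\Big(\frac{N'}N-\frac{L'}L\Big),\quad n\propto N|w|\,.
\label{stat}
\end{equation}
The last relation follows from $dn/n=d\rho/w$ and $p'=-\mu w$. Conversely, the Hessian of this $\Phi$ has the eigenvalue $c_1LN'/N$ along $u$ and the triple eigenvalue $c_1L'$ orthogonal to $u$. So Eq.~(\ref{stat}) is an isentropic solution wherever $w\rho'\ne0$.

\subsection{Gradient of the coupling oblique to the flow}
\label{obl}

We now show that $ab\ne0$ is impossible. Equation~(\ref{master}) gives
\begin{equation}
dX=2A\,d\Phi+2wa\,u^\flat,
\label{dX}
\end{equation}
so $X$ and $\Phi$ are independent functions. Since $\eth\rho=\eth p=0$, Eqs.~(\ref{euler}), (\ref{PQ}) and (\ref{kin}) give
\begin{gather*}
Q=\mathcal H=\vartheta=0,\qquad\mathcal E=\tfrac23\rho_\Phi\ne0,\qquad\zeta=\sigma\bar m^\flat,\\
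\xi(u)=-bp_\Phi/w,\qquad\xi(e)=a\rho_\Phi/w,\qquad\xi(m)=0\,.
\end{gather*}
With $b\eta=Am^\flat-a\sigma\bar m^\flat$, Eq.~(\ref{Bd}) becomes
$$\dot{\mathcal E}\pm\mathcal E'=\mp\big(2w|\sigma|^2+3A\mathcal E\big)/b\,.$$
Thus $\dot{\mathcal E}=0$. As $\mathcal E$ is a function of $\Phi$ and $\dot\Phi\ne0$, it is constant, and
\begin{equation}
2w|\sigma|^2=-3A\mathcal E\,.
\label{sig}
\end{equation}
In particular $|\sigma|$ is a function of $\Phi$. If $\sigma\ne0$, then $X\neq0$ and $P=-w\sigma/X$, and Eq.~(\ref{ric}) gives
$$\frac wX=-\frac{d\ln|\sigma|}{d\Phi}-\frac{p_\Phi}w\,.$$
This makes $X$ a function of $\Phi$, contrary to Eq.~(\ref{dX}).

Hence $\sigma=0$, and Eq.~(\ref{sig}) gives $A=0$. Then $\zeta=\eta=0$, $\rho=-\Lambda\Phi$ and $\mathcal E=-\frac23\Lambda\ne0$. Write $\xi(e)=aj$ and $\xi(u)=bh$, where $j=-\Lambda/w$ and $h=j+j_\Phi/j$ are functions of $\Phi$. Equation~(\ref{dV}) reads
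$$\dot a=w-b^2h,\qquad a'=-abj,\qquad\dot b=-abh,\qquad b'=-a^2j\,.$$
The Ricci identity $d\xi(u,e)=\frac13\Lambda-\mathcal E=\Lambda$, with $[u,e]=bh\,u-aj\,e$, becomes
\begin{equation}
2j^2a^2-Ub^2=2\Lambda\,,\qquad U=h_\Phi+h^2+hj\,.
\label{line}
\end{equation}
Differentiating along $e$ and along $u$ gives
\begin{align}
2j\,(2j_\Phi-2j^2+U)\,a^2-U_\Phi b^2&=0\,,\label{l1}\\
-4jj_\Phi a^2+(U_\Phi+2Uh-4j^2h)\,b^2&=4j\Lambda\,.\label{l2}
\end{align}
On a level set of $\Phi$ the coefficients are constant while $X$ varies. So $(a^2,b^2)$ runs over a segment of the line (\ref{line}), which misses the origin. The coefficients in Eq.~(\ref{l1}) must therefore vanish, and Eq.~(\ref{l2}) must be $2j$ times Eq.~(\ref{line}). This gives $j_\Phi=-j^2$ and $U=4j^2\ne0$. But $j_\Phi=-j^2$ means $h=0$, and so $U=0$. This is a contradiction.

\subsection{The complete list and the Schwarzschild spacetime}
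\label{list}

We have proved the following.

\medskip\noindent{\bf Result 1.} {\it Every isentropic solution of Eq.~(\ref{mee}) with $R_{\mu\nu}=\Lambda g_{\mu\nu}$ and $\rho+p\ne0$ belongs locally to one of three families, each of which occurs:
\begin{enumerate}
\item the comoving fluid (\ref{flrw}) in a spacetime of constant curvature;
\item the stationary fluid (\ref{stat}) in a Taub--NUT or (anti-)Nariai spacetime (\ref{nut});
\item the shearing fluid (\ref{stat}) in a type I spacetime (\ref{sol}), (\ref{solode}).
\end{enumerate}}

The flat solution of Ref.~\cite{DB} is absent from the list because, as its authors note, its $F_c$ is not a function of $n$ alone.

The Schwarzschild spacetime has type D, so only the second family applies. There $u$ lies in the plane of the principal null directions, and $\mathcal E=-2M/r^3$ is constant along $u$. Hence $u$ is parallel to the static Killing vector. With $f=1-2M/r$, Eq.~(\ref{stat}) gives
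\begin{equation}
\frac{d\Phi}{dr}=\frac{c_1r}{\sqrt f},\qquad\rho=-3c_1\sqrt f,\qquad w=\frac{c_1(3M-r)}{r\sqrt f},\qquad n\propto\frac{|r-3M|}r\,.
\label{db}
\end{equation}
This is the solution of Ref.~\cite{DB}. Its staticity and spherical symmetry are thus forced by the field equations.

Now take an isentropic solution on a connected open subset $\mathcal U$ of the Kruskal manifold, and let $\mathcal U_0$ be a component of $\{w\ne0\}$. By continuity the Killing vector is parallel to $u$ throughout $\mathcal U_0$, so $r>2M$ there. The relations
$$r(r-3M)\,dn=3Mn\,dr\,,\qquad d\big(w\sqrt f/n\big)=0$$
also extend from a dense subset to all of $\mathcal U_0$. The first excludes $r=3M$. The second shows that $w$ cannot tend to zero at a point of $\mathcal U$, so $\mathcal U_0=\mathcal U$. Therefore {\it an isentropic solution with $w\not\equiv0$ is confined either to $2M<r<3M$ or to $r>3M$.}

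\section{Non-minimally coupled fluid with an entropy gradient in type D spacetimes}
\label{typeD}

We now allow any $F(n,s)$ and $F_c(n,s)$, and use only Eq.~(\ref{master}). Let the background have type D, and let $\psi\ne0$ be the simple eigenvalue of $\mathcal C$. The two principal null directions span the principal plane. We call a solution aligned if $u$ and $V$ both lie in this plane. The proof that $E=H=0$ in subsection \ref{par} did not use isentropy, so locally $\mathbf v\ne0$.

We first recall a standard fact. Suppose that $\psi$ has constant phase, and put $r=|\psi|^{-1/3}$. In a frame for which $u\pm e$ are the principal null directions, Eqs.~(\ref{Ba})--(\ref{Bd}) reduce to
$$r\zeta=\dot r\,m^\flat-(\eth r)\,u^\flat,\qquad r\eta=r'm^\flat-(\eth r)\,e^\flat .$$
These say that $\zeta$ and $\eta$ vanish for the metric $r^{-2}g$. So $r^{-2}g$ is a product of two surfaces, and the Weyl tensor of such a product has real $\psi$. In particular $\psi$ cannot be purely imaginary on an open set. Locally, then, either $\psi$ is real or ${\rm Re}\,\psi\;{\rm Im}\,\psi\ne0$.

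\subsection{Complex Weyl eigenvalue}

In a suitable spatial frame of the fluid,
$$\mathcal C=\tfrac12\psi\,(3\mathbf z\mathbf z^T-1)\,,\qquad\mathbf z=\cosh\chi\,e_1+i\sinh\chi\,e_2\,.$$
The vector $e_3$ is an eigenvector of $E$, so $(JE-EJ)_{33}=0$. Since $H_{33}=-\frac12{\rm Im}\,\psi\neq0$, Eq.~(\ref{alg}) gives $a=0$ and $JE=EJ$. Hence $E$ is invariant under rotations about $\mathbf v$ and has a repeated eigenvalue.

The matrix ${\rm Re}(\psi\mathbf z\mathbf z^T)$ has one zero eigenvalue, and the product of the other two is $-|\psi|^2\cosh^2\chi\sinh^2\chi$. A repeated eigenvalue therefore requires $\chi=0$. The principal plane is then spanned by $u$ and $e_1$, and $\mathbf v\parallel e_1$ because ${\rm Re}\,\psi\ne0$. The solution is aligned.

For any aligned solution $P=Q=0$ in the adapted frame, so $\sigma=\kappa=\eta(e)=0$. Equation~(\ref{Bc}) gives $\zeta(u)=\eta(u)=0$. Equations~(\ref{Bb}), (\ref{kin}) and (\ref{euler}) then give
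\begin{equation}
\eth\psi_0^\pm=\eth\Phi=\eth\rho=\eth w=0\,.
\label{al}
\end{equation}
In the present case $[m,\bar m]=-2i\omega u$ modulo $m$ and $\bar m$, with $\omega=\mathcal H/2\beta\ne0$. Hence $\dot w=0$ and $w=w(z)$. Subsection \ref{orth} now applies, and the solution is given by Eqs.~(\ref{nut}) and (\ref{stat}) with $l\ne0$, apart from the formula for $n$.

\subsection{Real Weyl eigenvalue}

Let $\mathcal R$ be the reflection equal to $+1$ on the principal plane and to $-1$ on its orthogonal complement. Then
\begin{equation}
C_{\mu\nu\alpha\beta}=-\tfrac34\psi\big[\mathcal R_{\mu\alpha}\mathcal R_{\nu\beta}-\mathcal R_{\mu\beta}\mathcal R_{\nu\alpha}+\tfrac13(g_{\mu\alpha}g_{\nu\beta}-g_{\mu\beta}g_{\nu\alpha})\big].
\label{weylD}
\end{equation}
Let $\chi$ be the rapidity of $u$ relative to the principal plane. We can choose the spatial frame so that $\mathcal Re_1=e_1$, $\mathcal Re_2=-e_2$ and
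$$\mathcal R_{ij}={\rm diag}(1,-1,-\cosh2\chi)\,.$$
Equation~(\ref{ijk}) with $k=i\ne j$ shows that $\mathcal R_{ii}(\mathcal RV)_j$, with no sum, is the same for both values of $i\ne j$.

If $\chi=0$, this gives $V_2=V_3=0$, so the solution is aligned and Eq.~(\ref{al}) holds. Since $\eth r=0$, the metric is a warped product $g_{AB}dx^Adx^B+r^2d\Omega^2$, and the Einstein equation makes the curvature of $d\Omega^2$ constant. The function $\Phi$ depends only on the $x^A$, and Eq.~(\ref{master}) reduces to
\begin{equation}
\nabla_A\nabla_B\Phi-Ag_{AB}=-wu_Au_B\,,\qquad A=r^{-1}\nabla r\cdot\nabla\Phi\,.
\label{MA}
\end{equation}

If $\chi\ne0$, the three $\mathcal R_{ii}$ are distinct, and so $\mathcal RV=cu$ for a function $c\ne0$. Put $\varrho=\nabla\ln r$. Since $\mathcal R$ is parallel for $r^{-2}g$,
$$(\nabla_Y\mathcal R)Z=(\varrho\cdot\mathcal RZ)Y-(Y\cdot\mathcal RZ)\varrho-(\varrho\cdot Z)\mathcal RY+(Y\cdot Z)\mathcal R\varrho\,.$$
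Differentiating $\mathcal RV=cu$ along $e_j$ therefore gives
$$cK_{jk}=c(\varrho\cdot u)\,\delta_{jk}+(A-\varrho\cdot V)\,\mathcal R_{jk}+v_j(\mathcal R\varrho)_k\,.$$
By Eqs.~(\ref{K}) and (\ref{weylD}), $K_{jk}$ is itself a combination of $\delta_{jk}$ and $\mathcal R_{jk}$. A non-zero combination of these has rank at least two, so $v_j(\mathcal R\varrho)_k=0$. Thus $\mathcal R\varrho\parallel u$, which means $\varrho\parallel V$.

Suppose $\varrho\ne0$, so that $\Phi=\Phi(r)$. Equation~(\ref{conf}) with $\Omega=r$ shows that $\nabla\nabla r$ is a combination of $g$ and $\mathcal R$. Hence $\nabla\nabla\Phi$ is a combination of $g$, $\mathcal R$ and $V\otimes V$. Its $11$ and $22$ components both equal $A$, and $V_1=V_2=0$, so the coefficient of $\mathcal R$ vanishes. Equation~(\ref{master}) then forces $V\parallel u$, which contradicts $\mathbf v\ne0$.

So $r$ is constant, and $g=g_1+g_2$ is a product of surfaces of curvature $\Lambda\ne0$. Write $d\Phi=d_1\Phi+d_2\Phi$. Both terms are non-zero, the first is timelike, and
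$$\nabla\nabla\Phi=Ag-(w/c^2)(d_1\Phi-d_2\Phi)^2.$$
The mixed components show that the direction of $d_1\Phi$ does not vary along the second factor, and vice versa. The remaining components show that these directions are geodesic. In Gaussian coordinates we thus have
$$\Phi=\Phi(t,z),\qquad g_1=-dt^2+L_1^2dx^2,\qquad g_2=dz^2+L_2^2dy^2.$$
The $xx$ and $yy$ components give
$$A=-\Phi_t\,\partial_t\ln L_1=\Phi_z\,\partial_z\ln L_2\,.$$
Hence $A$ is independent of $x$ and $y$, and we may take $L_1=L_1(t)$ and $L_2=L_2(z)$. The functions $f_1=\partial_tL_1$ and $f_2=\partial_zL_2$ satisfy $\nabla\nabla f_i=-\Lambda f_ig_i$. The last equation becomes $f_1\,\partial\Phi/\partial f_1=f_2\,\partial\Phi/\partial f_2$, so $\Phi$ depends only on $\tau=\ln|f_1f_2|$. With $\alpha_i=df_i/f_i$,
$$\nabla\nabla\Phi=-\Lambda\Phi_\tau\,g-\Phi_\tau(\alpha_1^2+\alpha_2^2)+\Phi_{\tau\tau}(\alpha_1+\alpha_2)^2 .$$
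The last two terms together have rank one exactly when $2\Phi_{\tau\tau}=\Phi_\tau$. This gives
\begin{equation}
\Phi=c_0+c_1\sqrt{|f_1f_2|}\,,\qquad u^\flat\parallel d\ln|f_1/f_2|\,,
\label{nar}
\end{equation}
which solves Eq.~(\ref{master}) wherever this direction is timelike. We have proved the following.

\medskip\noindent{\bf Result 2.} {\it On a type D Einstein spacetime, every solution of Eq.~(\ref{master}) with $w\ne0$ is locally one of the following:
\begin{enumerate}
\item a solution of Eq.~(\ref{MA}), in which the metric and $\Phi,\rho,p,u$ share spherical, plane or hyperbolic symmetry;
\item the stationary fluid in a Taub--NUT spacetime with $l\ne0$;
\item the non-aligned fluid (\ref{nar}) in a Nariai or anti-Nariai spacetime.
\end{enumerate}}

\subsection{The Kerr spacetime}

In all three cases the real and imaginary parts of $\psi$ are functionally dependent. In the Kerr and Kerr--(anti-)de Sitter spacetimes $\psi=-2M/(r\pm ia_{\rm K}\cos\theta)^3$. If $Ma_{\rm K}\ne0$, its two parts are independent on a dense set. Hence $w\equiv0$.

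Equation~(\ref{euler}) then makes $\rho$ constant, and Eq.~(\ref{int}) gives $C_{\mu\nu\alpha\beta}V^\beta=0$. Contracting with the Weyl tensor and with its dual gives $\psi^2V=0$. So $\Phi$ is constant and $\rho=-p=-\Lambda\Phi$. Thus {\it no open region of a rotating Kerr spacetime carries a conformally coupled stealth fluid, whatever the functions $F$ and $F_c$.}

\section{A regular non-minimally coupled fluid in the Schwarzschild spacetime}
\label{reg}

By Result 2, every stealth fluid in the Schwarzschild spacetime obeys Eq.~(\ref{MA}). We look for one that crosses the horizon. The idea of gaining regularity through time dependence is borrowed from the scalar stealth of Ref.~\cite{BC}. There the dependence is linear, while ours is exponential.

Set $\Lambda=0$, $M=1$ and $f=1-2/r$. For constants $k\ge10$ and $c_1>0$, and a function $W(r)$ to be found, put
\begin{equation}
\Phi=1+\phi,\qquad\phi=c_1\exp\Big(-kt-k\int\frac{dr}{f\Sigma}\Big),\qquad\Sigma=\sqrt{1+\frac{fW}{r^2}}\,.
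\label{ans}
\end{equation}
Then $A=-k\phi/(r\Sigma)$, and
\begin{equation}
(\nabla_A\nabla_B\Phi-Ag_{AB})\,dx^Adx^B=\frac{k\phi}\Sigma\Big(q_1dt^2+2q_2\frac{dt\,dr}f+q_3\frac{dr^2}{f^2}\Big),
\label{quad}
\end{equation}
where
$$q_1=k\Sigma+\frac1{r^2}-\frac fr,\qquad q_2=k+\frac\Sigma{r^2},\qquad q_3=\frac k\Sigma+\frac1{r^2}+\frac fr+\frac{f\Sigma_r}\Sigma\,.$$
The definition of $\Sigma$ gives the identities
$$\Sigma^2q_3=2\Sigma q_2-q_1+\frac{f^2W_r}{2r^2}\,,\qquad\Sigma q_2-q_1=\frac fr\Big(1+\frac W{r^3}\Big).$$
The form (\ref{quad}) has rank one when $q_1q_3=q_2^2$. By these identities, that condition is
\begin{equation}
\frac{dW}{dr}=\frac2{q_1}\Big(1+\frac W{r^3}\Big)^2 .
\label{ode}
\end{equation}
This equation is regular at both $r=2$ and $r=3$.

We first prove global existence. Write $W=2r/k+y$ and take $y(2)=2$. As long as $r\ge2$ and $1\le y\le3$, we have $0<W\le1.7\,r$ and
\begin{equation}
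1+\frac f{kr}\le\Sigma\le1+\frac f{kr}+\frac{3f}{2r^2}\,.
\label{bounds}
\end{equation}
It follows that
$$1\le\frac{q_1}k\le1+\frac2{r^2}\,,\qquad1\le\Big(1+\frac W{r^3}\Big)^2\le1+\frac5{r^2}\,.$$
Equation~(\ref{ode}) then gives $|y_r|\le10/(kr^2)$, and so $|y-2|\le5/k\le\frac12$. Hence $y$ never reaches $1$ or $3$, and the solution exists for all $r\ge2$. It also extends to slightly smaller $r$.

Next we show that the flow is timelike. Let $\Delta=(q_1-q_2)/f$. The bounds above give $\Sigma<1.1$, $r(\Sigma-1)<0.3$ and $W/r^2\le0.85$. Therefore
\begin{equation}
r^2\Delta=\frac{ky-r(\Sigma-1)-W/r^2}{\Sigma+1}\ge\frac{1.5\,k-1.15}{2.1}>\frac k2\,.
\label{Delta}
\end{equation}
In particular $\Delta$ is smooth and positive at $r=2$. In terms of the advanced time $t_+=t+\int dr/f$, the form (\ref{quad}) equals
$$\frac{k\phi}{\Sigma q_1}\,(q_1dt_+-\Delta\,dr)^2 .$$
The one-form in brackets has squared norm $-\mathcal N^2$, where $\mathcal N=\sqrt{\Delta(q_1+q_2)}>0$. So Eq.~(\ref{master}) holds, and in the coordinates $(t_+,r)$ the solution is
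\begin{equation}
\begin{gathered}
\phi=c_1\exp\Big(-kt_++k\int_2^r\frac{W\,dr}{r^2\Sigma(\Sigma+1)}\Big),\qquad
u=\frac{\Delta\,\partial_{t_+}-q_2\,\partial_r}{\mathcal N}\,,\\
\rho=\frac{3k\phi}{r\Sigma}>0\,,\qquad w=-\frac{k\phi\,\mathcal N^2}{\Sigma q_1}<0\,.
\end{gathered}
\label{regsol}
\end{equation}
All these fields are smooth across the future horizon.

It remains to find single-valued functions $F(n,s)$ and $F_c(n,s)$. Define
\begin{equation}
n=\frac{\mathcal N}{r^2q_2}\,,\qquad s=-k\Big(t_++\int_2^r\frac\Delta{q_2}\,dr\Big).
\label{ns}
\end{equation}
Then $n>0$, $\nabla_\mu(nu^\mu)=0$ and $\dot s=0$. The angular components of Eq.~(\ref{K}) give $\dot\rho=-3w\dot r/r-3\dot\Phi/r^3$, that is,
$$\dot\rho=-\frac{3k\phi}{r^3\Sigma\mathcal N}\Big[r^2\Delta\,q_2\Big(1+\frac{q_2}{q_1}\Big)-\frac{kW}{r^2}+\frac\Sigma r\Big].$$
By Eq.~(\ref{Delta}) the bracket exceeds $\frac12k^2-0.85\,k>0$. Equation~(\ref{euler}) then gives $\nabla_\mu u^\mu<0$, so $\dot n>0$. Since $\dot r<0$, we have $dn/dr<0$ everywhere, and $r$ is a smooth function of $n$.

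Both $\phi e^{-s}$ and $\rho e^{-s}$ depend on $r$ alone. We may therefore write
\begin{equation}
F=-\rho=-e^s\rho_0(n)\,,\qquad\alpha_cF_c=\phi=e^s\phi_0(n)\,,
\label{eos}
\end{equation}
with smooth positive $\rho_0$ and $\phi_0$. Finally, compare $\dot\rho=-n(\partial\rho/\partial n)\nabla_\mu u^\mu$ with Eq.~(\ref{euler}). Since the expansion is non-zero, $w=n\,\partial\rho/\partial n$, and all the equations of the theory hold. We have proved the following.

\medskip\noindent{\bf Result 3.} {\it For every $k\ge10/M$ there are functions $F$ and $F_c$ of the form (\ref{eos}) for which the Schwarzschild metric and the fluid (\ref{regsol}), (\ref{ns}) form an exact solution. It is smooth on the whole exterior and across the future horizon, with $n>0$, $\rho>0$, $p<0$ and $\Phi>1$. The quantities $\rho$, $p$ and $\Phi-1$ decay exponentially in $t_+$ at fixed $r$, and in $r$ at fixed $t$.}
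\medskip

This fluid has $\rho+p<0$, and some such violation of the null energy condition is unavoidable. Along a null geodesic with affine parameter $\tau$ and tangent $\ell$, Eq.~(\ref{master}) gives
$$\frac{d^2\Phi}{d\tau^2}=-w\,(u\cdot\ell)^2.$$
Every point with $r\ge3M$ lies on a complete null geodesic that stays in $r\ge3M$. If $\Phi>0$ and $w\ge0$ throughout that region, then $\Phi$ is positive and concave on the geodesic, and hence constant. So $w=0$ for all $r\ge3M$.

\section{A short note on perturbations at fixed metric}
\label{pert}

Reference \cite{DB} sets up linear perturbations of the solution (\ref{db}) with the metric held fixed, and argues that they grow or decay in time. If $F(n)$ and $F_c(n)$ are also held fixed, there are no such perturbations.

To see this, denote first-order changes by the superscript $(1)$. A solution of the linearized Eq.~(\ref{master}) obeys the linearized form of $E\mathbf v=\frac23\rho_\Phi\mathbf v$, which is the second of Eqs.~(\ref{alg}). Since $H=0$ in the background, a boost of the frame leaves $E$ unchanged at first order. Hence
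$$(E-\mathcal E)\,\mathbf v^{(1)}=\tfrac23\rho_{\Phi\Phi}\,\Phi^{(1)}\mathbf v\,.$$
The scalar product with $\mathbf v$ removes the left side. Since $\rho_\Phi=-3M/r^3$, we have $\rho_{\Phi\Phi}\ne0$, so $\Phi^{(1)}=n^{(1)}=0$. Equation~(\ref{master}) then gives $u^{(1)}=0$. A stability analysis of this solution must therefore perturb the metric too.

\section{Conclusion}

A conformally coupled fluid can leave an Einstein metric unchanged only if its velocity and the gradient of its coupling satisfy the algebraic condition (\ref{alg}). For an isentropic fluid this condition and the Bianchi identities leave exactly three local families, for any cosmological constant. The solution of Das and Bhattacharya is the only Schwarzschild member. Its failures at the horizon and at the photon sphere cannot be repaired by any isentropic flow.

An entropy gradient does repair them. The fluids of section \ref{reg} keep positive energy density and negative pressure, fall smoothly through the future horizon, and leave the vacuum behind at late times. No choice of fluid allows the background to be a rotating Kerr black hole.

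These results have limits. As in Ref.~\cite{DB}, the functions $F$ and $F_c$ of the explicit solutions are obtained from the solution and are not prescribed beforehand. The regular solutions grow without bound towards the infinite past, and we have not studied their stability. With an entropy gradient we have classified only type D backgrounds. The disformal coupling of Ref.~\cite{BL} leads to a different equation and is not covered.

\end{document}
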